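# Optimal Proportionality Degree in Rank Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In rank aggregation, weighted rankings of $m$ candidates are combined into one. A voter's satisfaction is the number of pairs that the output orders her way. Proportionality suggests that a group of weight $\alpha$ whose members agree on $t$ pairs should have average satisfaction about $\alpha t$. The known bounds secure only a quarter of this in the worst case. We show that a shifted version of Proportional Approval Voting (PAV) secures $\alpha t-O(m)$, out of $\binom m2$ pairs, to all groups at once. The leading coefficient is optimal, and local search attains the same bound in polynomial time. For large $m$, a refinement removes the additive loss for all groups entitled to between one pair and a $(1/2-\varepsilon)$-fraction of the pairs. Another refinement keeps the optimal coefficient while satisfying unanimous proportional justified representation exactly. The proof adapts the merged swaps developed for committee elections with negative votes.

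## 1 Introduction

Suppose that $m$ candidates have to be put in order, and that each voter submits a ranking of her own. The output settles $M=\binom m2$ pairwise comparisons, and a voter is satisfied with those that go her way. We want the output to be *proportional*: a group holding an $\alpha$-fraction of the total weight should prevail on an $\alpha$-fraction of the comparisons on which its members agree.

Lederer, Peters and Wąs (2024) began the study of this requirement, and Lederer (2026) met it for groups with identical rankings. For other groups a constant-factor gap has remained. Lederer's rules guarantee average satisfaction about $\alpha M/4$, while a group that agrees on most comparisons deserves nearly $\alpha M$. In committee elections, the corresponding question about the *proportionality degree* is answered by PAV. That analysis needs the freedom to swap one candidate for another, and transitivity takes this freedom away. The next instance shows what is at stake.

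**Example 1.** There are 200 candidates, split into four consecutive blocks of 50, so $M=19900$.

| Group | Weight | Ranking |
|---|---|---|
| $V_1$ | 60% | $c_1,c_2,\dots,c_{200}$ |
| $V_2$ | 40% | $c_{200},\dots,c_1$, with one candidate moved inside its block |

All rankings of the second kind occur with equal weight. The Kemeny rule copies $V_1$, so no member of $V_2$ is satisfied with more than 49 comparisons. A guarantee for identical rankings does not help, because each ranking in $V_2$ has weight below $1/M$.

Yet $V_2$ is unanimous on the 15000 comparisons between different blocks, and 40% of these is 6000. Applied to $V_2$, Lederer's bound on average satisfaction gives about 1990, and his group axiom sPJR secures 3060 of the common comparisons. Our Theorem 1 gives more than 5100, and its relative loss vanishes as $m$ grows. ⌟

### 1.1 Proportional Rankings in Practice

Booking sites combine rankings by price, rating and location. Leaderboards combine rankings from many benchmarks, and hiring committees combine the rankings of their members (Lederer et al., 2024; Lederer, 2026). In such settings a 60% majority should not fix the whole list.

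When the list is long, two inputs rarely coincide, even if they express the same view. A useful guarantee must therefore cover groups that agree on many comparisons but not on all of them. It should also hold without the groups being declared in advance.

### 1.2 Contribution of the Paper

We determine the optimal proportionality degree in rank aggregation up to lower-order terms. Under a shifted PAV rule, every group of weight $\alpha$ that agrees on $t$ comparisons has average satisfaction greater than
$$\max\Big\{\alpha t,\ \frac{\alpha}{1+\alpha}M\Big\}-\frac{9m}{2}$$
(Theorem 1). The first term is the main result. It raises the known coefficient of $\alpha t$ from $1/4$ to $1$. The second term raises the known coefficient of $\alpha M$, for arbitrary groups, from $1/4$ to $1/2$. Neither coefficient can be improved (Theorem 2). A polynomial-time local search has the same guarantee (Theorem 3).

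We then address the additive loss. For large $m$, it can be removed for every group whose claim lies between $1$ and $(1/2-\varepsilon)M$, while larger claims are met up to a factor $1-O(\log m/m)$ (Theorem 4). The optimal coefficients are also compatible with Lederer's exact axiom for identical rankings (Theorem 5).

Our method comes from Kraiczy, Papasotiropoulos, Pierczyński and Skowron (2026), who analyze PAV for committees with negative votes. They pair each candidate with its negation and merge interfering swaps into compound exchanges. They then sum over a family of exchanges in which no selected element is removed too often.

Here the negation of "$a$ above $b$" is "$b$ above $a$". The new difficulty is that reversing one comparison may force $\Theta(m)$ further reversals, whereas adding a candidate in their model forces at most two removals. We overcome it by merging the move of one candidate with a repair of the segment that this candidate passes.

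### 1.3 Related Work

The closest work is that of Lederer (2026). His Proportional Sequential Borda rule (PSB) gives every ranking of weight $\alpha$ satisfaction at least $\lfloor\alpha M\rfloor$. His Flow-adjusting Borda rule satisfies the stronger axiom sPJR: at least $\lfloor\alpha M\rfloor$ comparisons of the output are supported by *some* member of any group of weight $\alpha$. This secures $\lfloor\alpha M\rfloor-(M-t)$ of the group's common comparisons, which is void when $t\le(1-\alpha)M$. Both rules guarantee average satisfaction $\alpha M/4-3/16$.

For the Squared Kemeny rule, Lederer et al. (2024) prove the average guarantee $(1-\frac1{2\sqrt\alpha})M$, up to lower-order terms. This is void for $\alpha\le1/4$ and never exceeds $\alpha M/(1+\alpha)$. Aziz et al. (2025) approximate the guarantee for identical rankings, and a recent preprint (arXiv:2612.08922) extends it to position-sensitive utilities. The proportional rankings of Skowron et al. (2017) concern prefixes and approval ballots, which is a different objective.

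Masařík, Pierczyński and Skowron (2024) encode rankings as constrained sets of comparisons. Their guarantee for PAV requires matroid constraints, which rankings do not form. The swap argument for PAV and its local-search version are due to Aziz et al. (2017, 2018), and the proportionality degree was studied systematically by Skowron (2021). Shifting utilities to absorb large exchanges follows the smooth Nash welfare of Fain, Munagala and Shah (2018).

## 2 Preliminaries

An *election* has $m\ge2$ candidates and a finite set $V$ of voters. Voter $i$ has a ranking $\succ_i$ and a rational weight $w_i>0$, and the weights sum to 1. We write rankings as sequences, from best to worst, and set $M=\binom m2$.

The *distance* $d(W,W')$ is the number of pairs that $W$ and $W'$ order differently. The *satisfaction* of voter $i$ is $u_i(W)=M-d(\succ_i,W)$, so $|u_i(W)-u_i(W')|\le d(W,W')$. For a sequence $Z$ of some of the candidates, $u_i(Z)$ counts the pairs within $Z$ that are ordered as in $\succ_i$.

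A *group* is a nonempty set $S\subseteq V$. Its weight is $w(S)=\sum_{i\in S}w_i$, and $t(S)$ is the number of pairs that all its members order in the same way. Its average satisfaction is
$$\operatorname{avgsat}_S(W)=\frac1{w(S)}\sum_{i\in S}w_i\,u_i(W).$$
Splitting a voter into identical copies affects none of our rules, so the results also cover groups that contain only part of a voter's weight.

A *type* is a maximal group with identical rankings. A ranking satisfies *unanimous proportional justified representation* (uPJR) if the members of every type $T$ have satisfaction at least $\lfloor w(T)M\rfloor$. Lederer (2026) proves that PSB satisfies uPJR in every election. This is the only result on rankings that we import, and it is used only in Theorem 5.

## 3 Proportional Approval Voting for Rankings

We measure entitlement as a proportional share of what a group agrees on. This convention is used for public decisions (Skowron and Górecki, 2022) and for negative votes (Kraiczy et al., 2026).

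**Definition 1.** A group $S$ is *$\ell$-cohesive* if $\ell\le w(S)\,t(S)$. Its *claim* is
$$\operatorname{claim}(S)=w(S)\cdot\max\Big\{t(S),\ \frac{M}{1+w(S)}\Big\}.$$ ⌟

An $\ell$-cohesive group has claim at least $\ell$. Every claim lies between $w(S)M/2$ and $w(S)M$, and the claim of a type $T$ equals $w(T)M$.

### 3.1 The Rule and Its Guarantee

> **Shifted PAV.** Select a ranking $W$ that maximizes
> $$\operatorname{score}(W)=\sum_{i\in V}w_i\,f(u_i(W)),\qquad\text{where}\quad f(x)=\sum_{j=1}^{x}\frac1{j+2m}.$$

The rule is neutral, and its outcomes are Pareto optimal for the utilities $u_i$. Since the score is linear in the weights, the rule also satisfies reinforcement.

Single swaps are too weak to analyze it, as the following instance shows.

**Example 2.** Let $A$ and $B$ be sequences of $k$ candidates each, and let $x$ be one more candidate. Two voters of equal weight report $xBA$ and $BAx$. The ranking $AxB$ gives each of them $k^2$, about half of their joint claim of at least $k(2k-1)$. Still, every adjacent swap lowers the score. It either hurts both voters or moves one unit between two equally satisfied voters. ⌟

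**Theorem 1.** *Let $W$ be an outcome of Shifted PAV. Every group $S$ satisfies*
$$\operatorname{avgsat}_S(W)>\operatorname{claim}(S)-\frac{9m}{2}.$$

*Proof.* We first describe the plan. We define a class of exchanges and give each a value that bounds its effect on the score from below. Given $S$, we pick two exchanges for each position of $W$, all applied separately to $W$. Their total value is large unless $S$ is well satisfied.

Write $W=c_1c_2\cdots c_m$ and $u_i=u_i(W)$. The *row* of $c_p$ is the segment $R_p=c_{p+1}\cdots c_m$. For a segment $Y$ of this row, let $a_i(Y)$ be the number of candidates in $Y$ that voter $i$ ranks below $c_p$. Each pair belongs to exactly one row, so
$$u_i=\sum_{p=1}^{m-1}a_i(R_p).\tag{1}$$

*An illustration.* Suppose the row of $c$ is $b_1b_2\,s\,a_1b_3a_2$. All members of $S$ rank the $a$'s above $c$ and the $b$'s below $c$, and they disagree about $s$. Moving $c$ behind these six candidates helps no member. The following transpositions do help.

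| Transposed | Resulting segment | Pairs reversed | Gain of each member |
|---|---|---|---|
| $b_2,a_1$ | $b_1a_1\,s\,b_2b_3a_2$ | 3 | at least 1 |
| $b_1,a_1$ | $a_1b_1\,s\,b_2b_3a_2$ | 1 | 1 |
| $b_3,a_2$ | $a_1b_1\,s\,b_2a_2b_3$ | 1 | 1 |

However, they may cost another voter five comparisons. The same transpositions may be needed for many rows, so she could be charged for these comparisons many times.

We therefore merge the transpositions with the move of $c$. If she ranks $h$ of the six candidates below $c$, her satisfaction then changes by at least $6-2h-5\ge-2h$. Her loss is now charged to the row of $c$ alone, and (1) controls the sum of these charges.

*Exchanges.* A rearrangement $Z'$ of a segment $Z$ is *admissible* if

1. $d(Z,Z')\le|Z|$, and
2. for every $j$, the first $j$ candidates of $Z'$ include at most one that is not among the first $j$ of $Z$.

The second condition matters only for the algorithm in Section 3.2.

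An *exchange* $X$ consists of a position $p$, a split $R_p=YZQ$ into three possibly empty segments, and an admissible rearrangement $Z'$ of $Z$. It produces the ranking
$$W^X=c_1\cdots c_{p-1}\;Y\,Z'\,c_p\,Q,$$
and $d(W,W^X)\le|Y|+2|Z|\le2m$. We have $u_i(W^X)-u_i=G_i(X)-A_i(X)$, where
$$G_i(X)=\big(|Y|-a_i(Y)\big)+\big(|Z|+u_i(Z')-u_i(Z)\big),\qquad A_i(X)=a_i(Y)+2a_i(Z).$$
Both brackets are nonnegative for every voter, the second by condition 1.

Within distance $2m$ of $u_i$, each increment of $f$ above $u_i$ is at least $1/(u_i+4m)$, and each increment below $u_i$ is at most $1/(u_i+1)$. Hence $f(u_i(W^X))-f(u_i)\ge\kappa\,(G_i(X)-A_i(X))$, where $\kappa$ is one of these two numbers. It follows that
$$\operatorname{score}(W^X)-\operatorname{score}(W)\ \ge\ \operatorname{val}(X):=\sum_{i\in V}w_i\Big(\frac{G_i(X)}{u_i+4m}-\frac{A_i(X)}{u_i+1}\Big).\tag{2}$$

Call a ranking *stable* if all its exchanges have value below $\theta=1/(m(M+1))$. By (2), $W$ is stable. The rest of the proof uses only this property.

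*The exchanges for $S$.* Let $\alpha=w(S)$ and $t=t(S)$. Fix $p<m$. Label a candidate in $R_p$ with $0$ if all members of $S$ rank it above $c_p$, with $1$ if all rank it below $c_p$, and with $*$ otherwise. By transitivity, every member ranks every $0$ above every $1$. For a segment $Y$ of the row, let $\nu(Y)$ count its candidates labelled $0$ or $1$. Then $\sum_p\nu(R_p)=t$.

Split the row as $R_p=Y_pZ_pQ_p$:

- $Y_p$ is the longest prefix that contains no $1$.
- $Z_p$ runs from the first $1$ to the last $0$ if some $0$ follows a $1$, and is empty otherwise.
- $Q_p$ is the remainder, which contains no $0$.

The next lemma is proved in Appendix A.1.

**Lemma 1.** *Let $Z$ be a labelled segment that begins with a $1$ and ends with a $0$. There is an admissible rearrangement $Z'$ such that*
$$|Z|+u_i(Z')-u_i(Z)\ge2\nu(Z)-1$$
*for every voter $i$ who ranks every $0$ above every $1$.*

The inequality also holds when $Z$ is empty. Let $X_p$ be the exchange that moves $c_p$ just behind $Y_p$ and does nothing else. Let $X'_p$ be the exchange that moves $c_p$ behind $Y_pZ_p$ and rearranges $Z_p$ according to Lemma 1.

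*Summing the values.* Put $b_i=\sum_pa_i(Q_p)\ge0$. By (1), every voter satisfies
$$\sum_p\big(A_i(X_p)+A_i(X'_p)\big)=2\sum_p\big(a_i(Y_p)+a_i(Z_p)\big)=2(u_i-b_i).$$
For $i\in S$ we have $|Y_p|-a_i(Y_p)\ge\nu(Y_p)$, because $Y_p$ contains no $1$. We also have $a_i(Q_p)\ge\nu(Q_p)$, because $Q_p$ contains no $0$. Together with Lemma 1, this gives
$$\sum_p\big(G_i(X_p)+G_i(X'_p)\big)\ge\sum_p\big(2\nu(Y_p)+2\nu(Z_p)-1\big)\ge2(t-b_i)-m.$$

Consider the total value of these $2(m-1)$ exchanges. Per unit of weight, a member of $S$ contributes at least
$$\frac{2(t-b_i)-m}{u_i+4m}-\frac{2(u_i-b_i)}{u_i+1}\ \ge\ \frac{2t-m}{u_i+4m}-\frac{2u_i}{u_i+1},$$
and any other voter contributes at least $-2u_i/(u_i+1)$. We have $u_i/(u_i+1)\le1-1/(M+1)$, and by stability the total value is less than $2/(M+1)$. Therefore
$$(2t-m)\sum_{i\in S}\frac{w_i}{u_i+4m}<2.\tag{3}$$
The Cauchy–Schwarz inequality gives
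$$\sum_{i\in S}\frac{w_i}{u_i+4m}\ge\frac{\alpha}{\operatorname{avgsat}_S(W)+4m}.\tag{4}$$
If $2t>m$, then (3) and (4) yield
$$\operatorname{avgsat}_S(W)>\alpha\Big(t-\frac m2\Big)-4m\ge\alpha t-\frac{9m}{2}.$$
If $2t\le m$, then $\alpha t-9m/2$ is negative, and the same bound is trivial.

*The second term of the claim.* Take the $m-1$ exchanges that move some $c_p$ to the bottom, that is, those with $Y=R_p$. By (1), their gains $G_i$ sum to $M-u_i$ and their charges $A_i$ sum to $u_i$. Their total value is less than $1/(M+1)$, so
$$\sum_{i\in V}w_i\,\frac{M-u_i}{u_i+4m}<1.$$
Drop the nonnegative terms with $i\notin S$ and add $\alpha$ to both sides. This gives $(M+4m)\sum_{i\in S}w_i/(u_i+4m)<1+\alpha$. By (4), we obtain $\operatorname{avgsat}_S(W)>\alpha M/(1+\alpha)-4m$. ∎

The leading coefficients are the best possible for any rule. For Shifted PAV, the order of the additive term is also tight.

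**Theorem 2.**

*(a) Let $\gamma>1$. No rule guarantees average satisfaction $\gamma\ell-o(m^2)$ to all $\ell$-cohesive groups, and no rule guarantees $\gamma\,w(S)M/2-o(m^2)$ to all groups $S$.*

*(b) For every $m$, there is an election in which Shifted PAV gives satisfaction $0$ to a group with claim at least $2m-16$.*

*Proof.* Take two voters with opposite rankings and weights $\alpha$ and $1-\alpha$. Every ranking gives them satisfactions $x$ and $M-x$ for some $x$.

For (a), let $\alpha=1/2$. Each voter alone is $(M/2)$-cohesive, and one of them receives at most $M/2$. The group of both voters has weight $1$ and average satisfaction exactly $M/2$.

For (b), let $\alpha=2m/(M+4m)$. Increasing $x$ by one changes the score by
$$\frac{\alpha}{x+1+2m}-\frac{1-\alpha}{M-x+2m}\le\frac{\alpha}{2m+1}-\frac{1-\alpha}{M+2m}<0.$$
So the rule chooses $x=0$, although the first voter has claim $\alpha M=2m(m-1)/(m+7)\ge2m-16$. ∎

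One may instead transfer the committee definition of cohesiveness literally, and require only $w(S)\ge\ell/M$ and $t(S)\ge\ell$. With $x=\ell/M$, such a group has
$$\operatorname{claim}(S)\ge\ell\cdot\max\Big\{x,\frac1{1+x}\Big\}\ge\frac{\sqrt5-1}{2}\,\ell.$$
For this more demanding notion, Theorem 1 improves the coefficient from $1/4$ to about $0.618$. We do not know whether that value is optimal.

### 3.2 Local Search

The exchanges in the proof of Theorem 1 depend on the group, and there are exponentially many of them. Their value, however, is linear in the comparisons made by $Z'$. Together with condition 2, this lets us find the best exchange by dynamic programming.

> **Local-Search Shifted PAV.** Start from any ranking. While some exchange has value at least $\theta$, perform an exchange of maximum value.

**Theorem 3.** *Local-Search Shifted PAV runs in polynomial time, and its outcome satisfies the guarantee of Theorem 1.*

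The proof is in Appendix A.2.

## 4 When Can the Additive Loss Be Avoided?

An additive loss of order $m$ is negligible for large groups, but it can erase the claim of a small one. We now correct this.

Moving a random candidate to the top or the bottom pulls every voter's expected satisfaction towards $M/2$. A logarithmic number of such moves compensates every group whose claim is well below $M/2$. We choose the moves deterministically by the multiplicative weights method (see Arora, Hazan and Kale, 2012). The details are in Appendix B.1.

**Lemma 2.** *Let $\varepsilon\in(0,1/2)$ be rational, and let $K$ be an integer with $100\,\varepsilon^{-2}\ln m\le K\le\varepsilon m/10$. Given a stable ranking $W$, one can compute in polynomial time a ranking $W'$ with $d(W,W')\le Km$ such that*
$$\operatorname{avgsat}_S(W')\ge\operatorname{claim}(S)+\frac{2K}{m}\Big(\big(\tfrac12-\varepsilon\big)M-\operatorname{claim}(S)\Big)$$
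*for every group $S$ with $w(S)\ge1/M$.*

**Theorem 4.** *Fix a rational $\varepsilon\in(0,1/2)$. There is a polynomial-time rule with the following property for all sufficiently large $m$. Every group with claim $\ell\ge1$ has average satisfaction at least*
$$\begin{cases}\ell&\text{if }\ell\le(1/2-\varepsilon)M,\\[2pt] \big(1-O(\varepsilon^{-2}\log m/m)\big)\,\ell&\text{otherwise.}\end{cases}$$

*Proof.* Run the local search, and then apply Lemma 2 with $K=\lceil100\,\varepsilon^{-2}\ln m\rceil$. This choice is allowed when $m$ is large. A claim of at least $1$ implies $w(S)\ge1/M$. The bound of Lemma 2 is at least $\ell$ in the first case, and it is always at least $(1-2K/m)\ell$. ∎

In particular, for $1\le\ell\le(1/2-\varepsilon)M$, every $\ell$-cohesive group has a member with satisfaction at least $\ell$. To see this when the group's claim exceeds $(1/2-\varepsilon)M$, note that the bound of Lemma 2 is nondecreasing in the claim. Thus extended justified representation holds exactly in this range.

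Only types with about half of the weight or more can still fall short of uPJR. We can serve them too, at the price of a larger lower-order term.

**Theorem 5.** *There is a rule that satisfies uPJR in every election and guarantees every group $S$ average satisfaction at least*
$$\operatorname{claim}(S)-O\big(m^{5/3}(\log m)^{1/3}\big).$$

The rule repairs the ranking of Lemma 2 with adjacent swaps. If the repair fails, then two types hold nearly all the weight, and every uPJR ranking is good enough. The proof is in Appendix B.2.

## 5 Conclusion

Transitivity does not reduce the proportionality degree, apart from lower-order terms. Every group can receive its proportional share of the comparisons it agrees on, up to $O(m)$, and such a ranking can be found in polynomial time. As with negative votes, PAV handles the non-matroid constraints because of the structure of the ballots. Here they are complete and transitive.

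Three questions remain open. First, we have not shown that average satisfaction $\ell-O(1)$ can be guaranteed to all $\ell$-cohesive groups. For large $m$, Theorem 4 leaves only the claims close to or above $M/2$. Second, for the committee-style notion of cohesiveness, the optimal coefficient lies between $0.618$ and $1$. Third, we do not know whether Theorem 5 holds with sPJR in place of uPJR.

# Technical Appendix

## A Omitted Proofs for Shifted PAV

### A.1 Proof of Lemma 1

Let $\nu=\nu(Z)$, and let $s=|Z|-\nu$ be the number of stars. If $s\ge\nu-1$, then $|Z|\ge2\nu-1$ and we take $Z'=Z$. So assume that $h:=\nu-1-s$ is positive.

The stars will keep their positions. Call the other $\nu$ positions *slots*. Between consecutive slots lies a *gap*, which contains zero or more stars. If the slot just above a gap holds a $1$ and the slot just below it holds a $0$, we may *cross* the gap by transposing these two candidates.

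There is a sequence of $\nu-1$ crossings that uses every gap exactly once. We prove this by induction on the number of slots, with nothing to prove for one slot. The word in the slots begins with $1$ and ends with $0$, so some gap can be crossed. After this crossing, consider the part above that gap and the part below it. Each is either a single slot or again begins with $1$ and ends with $0$. Apply the induction hypothesis to both parts.

Let $Z'$ be the result of the first $h$ crossings of this sequence.

*Admissibility.* Crossing a gap with $g$ stars reverses $2g+1$ pairs. No gap is crossed twice, so
$$d(Z,Z')\le h+2s=|Z|-1.$$
A crossing between positions $x<y$ changes the set of the first $j$ candidates only when $x\le j<y$, and then it replaces exactly one of them. These ranges of $j$ are disjoint for different gaps, so condition 2 holds.

*The gain.* Suppose that a crossing moves $a$, labelled $0$, upwards and $b$, labelled $1$, downwards. Let $i$ be a voter with $a\succ_ib$. She gains one on the pair $\{a,b\}$.

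For a star $x$ in the gap, the order $b,x,a$ becomes $a,x,b$. By transitivity, $a\succ_ix$ or $x\succ_ib$. So she gains on at least one of the two reversed pairs that contain $x$, and her net change on these two pairs is nonnegative.

Each crossing thus raises her satisfaction by at least one, and
$$|Z|+u_i(Z')-u_i(Z)\ge(\nu+s)+h=2\nu-1.\qquad∎$$

### A.2 Proof of Theorem 3

The final ranking is stable, so the proof of Theorem 1 applies to it. By (2), each step raises the score by at least $\theta$. The score lies between $0$ and $f(M)\le\ln(1+M/(2m))\le\ln m$. Hence there are $O(m^3\log m)$ steps.

It remains to find an exchange of maximum value. There are $O(m^3)$ choices of $p$ and of the split $R_p=YZQ$. For each choice, we must maximize $\sum_i\lambda_iu_i(Z')$ over admissible $Z'$, where $\lambda_i=w_i/(u_i(W)+4m)$.

Form an acyclic graph whose nodes are the sets $P\subseteq Z$ with at most one element outside the first $|P|$ candidates of $Z$. There are $O(m^3)$ nodes. Add an arc from $P$ to $P\cup\{x\}$, for $x\notin P$, whenever both are nodes. Paths from $\emptyset$ to $Z$ correspond exactly to the rearrangements that satisfy condition 2.

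For such an arc, let $U=Z\setminus(P\cup\{x\})$. Its *length* is the number of candidates in $U$ that precede $x$ in $Z$. Its *profit* is $\sum_i\lambda_i\,|\{y\in U:x\succ_iy\}|$. The path for $Z'$ has total length $d(Z,Z')$ and total profit $\sum_i\lambda_iu_i(Z')$.

We need the most profitable path of length at most $|Z|$. A dynamic program over pairs consisting of a node and a length in $\{0,\dots,|Z|\}$ finds it. All numbers involved are rationals of polynomial size. ∎

## B Omitted Proofs for the Refinements

### B.1 Proof of Lemma 2

Let $W_0=W$ and $\eta=\varepsilon/(8m)$, and initialize $\varphi_i=w_i$. We make $K$ moves. Each takes one candidate to the very top or the very bottom, so there are $2m$ possible moves, counted with multiplicity.

The $m$ moves to the top together reverse every pair of the current ranking $W_j$ once, and so do the $m$ moves to the bottom. The average change in voter $i$'s satisfaction is therefore $(M-2u_i(W_j))/m$. For a move $\mu$, let $y_i(\mu)$ be her actual change minus this average. Then
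$$\sum_\mu y_i(\mu)=0\qquad\text{and}\qquad|y_i(\mu)|\le2m.$$

Choose a move with $\sum_i\varphi_iy_i(\mu)\ge0$, apply it to obtain $W_{j+1}$, and multiply each $\varphi_i$ by $1-\eta y_i(\mu)$. The numbers $\varphi_i$ remain positive, and their sum never exceeds $1$. Output $W'=W_K$. This takes polynomial time, and $d(W,W')\le Km$.

Let $D_i$ be the sum of the values $y_i(\mu)$ over the chosen moves. Since $\ln(1-x)\ge-x-x^2$ for $|x|\le1/2$, the final weights satisfy
$$\ln(\varphi_i/w_i)\ge-\eta D_i-4K\eta^2m^2.$$
Fix a group $S$ with weight $\alpha\ge1/M$ and claim $\ell$. By concavity of the logarithm,
$$\frac1\alpha\sum_{i\in S}w_i\ln\frac{\varphi_i}{w_i}\le\ln\frac1\alpha\le2\ln m.$$
Combining the last two inequalities gives
$$\frac1\alpha\sum_{i\in S}w_iD_i\ge-\frac{K\varepsilon m}{2}-\frac{16\,m\ln m}{\varepsilon}.\tag{5}$$

Next, $u_i(W_j)\le u_i(W)+jm$, so
$$u_i(W')=u_i(W)+\sum_{j=0}^{K-1}\frac{M-2u_i(W_j)}{m}+D_i\ \ge\ \Big(1-\frac{2K}m\Big)u_i(W)+\frac{KM}{m}-K^2+D_i.$$
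Average this over $S$. Since $W$ is stable, $\operatorname{avgsat}_S(W)\ge\ell-5m$. Using this, (5), and $2K\le m$, we obtain
$$\operatorname{avgsat}_S(W')\ge\ell+\frac Km(M-2\ell)-\Big(5m+K^2+\frac{K\varepsilon m}2+\frac{16\,m\ln m}{\varepsilon}\Big).$$

The assumptions on $K$ imply $m>20$. They also bound the four terms in the last bracket by $0.05$, $0.1$, $0.5$ and $0.16$ times $K\varepsilon m$, respectively. The bracket is thus at most $0.81K\varepsilon m\le K\varepsilon(m-1)=2\varepsilon KM/m$, which proves the lemma. ∎

### B.2 Proof of Theorem 5

Choose a rational $\varepsilon$ between $20(\ln m/m)^{1/3}$ and $40(\ln m/m)^{1/3}$, and let $K=\lfloor\varepsilon m/10\rfloor$. The assumptions of Lemma 2 hold for all $m$ above an absolute constant. For smaller $m$, output the PSB ranking; the error term absorbs these cases. It now suffices to achieve a loss of $O(\varepsilon M)$.

Let $W$ be stable, let $W'$ be given by Lemma 2, and put $B=K(m-1)=2KM/m$. Write $u_T$ for the common satisfaction of a type $T$. Types of weight below $1/M$ are owed nothing under uPJR. For every other type, Lemma 2 gives
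$$u_T(W')\ge w(T)M+B\big(\tfrac12-\varepsilon-w(T)\big).\tag{6}$$

*The rule.* If $W'$ satisfies uPJR, output it. Otherwise, take a type $T$ with $\delta:=\lfloor w(T)M\rfloor-u_T(W')\ge1$. By (6),
$$\delta\le B\big(w(T)+\varepsilon-\tfrac12\big)\le B.\tag{7}$$
Any ranking other than that of $T$ contains an adjacent pair that $T$ orders the other way. Swap $\delta$ such pairs in succession to obtain $W''$, so that $u_T(W'')=\lfloor w(T)M\rfloor$. If $W''$ satisfies uPJR, output it. Otherwise, output the PSB ranking $W^\circ$.

The output always satisfies uPJR. Both $W'$ and $W''$ are within distance $2Km=O(\varepsilon M)$ of $W$, so Theorem 1's bound for stable rankings gives the required guarantee for them.

*The remaining case.* Some type $T'\ne T$ violates uPJR at $W''$. Then $w(T')\ge1/M$ and $u_{T'}(W')<w(T')M+\delta$. By (6) and (7),
$$B\big(\tfrac12-\varepsilon-w(T')\big)<\delta\le B\big(w(T)+\varepsilon-\tfrac12\big),$$
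so $w(T)+w(T')>1-2\varepsilon$.

At $W'$, each of these two types exceeds its claim by less than $B$. At $W^\circ$, each falls short of its claim by less than $1$. Therefore every $i\in T\cup T'$ satisfies
$$u_i(W^\circ)\ge u_i(W')-B-1\ge u_i(W)-2Km-1.$$

Now take any group $S$, of weight $\alpha$. If $\alpha\le2\varepsilon$, its claim is at most $2\varepsilon M$ and there is nothing to prove. Otherwise, $S_1=S\cap(T\cup T')$ has weight $\alpha_1>\alpha-2\varepsilon>0$. Applying the bound for the stable ranking $W$ to $S_1$, and writing $L=2Km+5m+1$, we get
$$\operatorname{avgsat}_S(W^\circ)\ge\frac{\alpha_1}{\alpha}\operatorname{avgsat}_{S_1}(W^\circ)\ge\frac{\alpha_1}{\alpha}\operatorname{claim}(S_1)-L\ge\operatorname{claim}(S_1)-2\varepsilon M-L.$$
The last step uses $\operatorname{claim}(S_1)\le\alpha M$.

Finally, $t(S_1)\ge t(S)$, and both terms in the definition of the claim have slope at most $M$ in the weight. Hence $\operatorname{claim}(S_1)\ge\operatorname{claim}(S)-2\varepsilon M$. The total loss is at most $4\varepsilon M+L=O(\varepsilon M)$. ∎
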